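\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\coeff}{coeff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dv}{^{\mathrm{div}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{On divisorial stability of finite covers via Gauss's lemma}
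\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Dervan--Papazachariou states that a polarised pair with an action of a finite group is equivariantly divisorially stable precisely when its quotient is log divisorially stable. Their argument passes through the non-Archimedean Calabi--Yau theorem.

We give a short proof in which no Monge--Amp\`ere equation is solved and no singular metric appears. Averaging a Fubini--Study metric over the group cannot lower its energy, and Gauss's lemma exhibits the average as the pullback of an explicit Fubini--Study metric on the quotient.
\end{abstract}

\maketitle

\section{Introduction}

Through the work of Fujita and Li \cite{Fuj19a,Li17}, K-stability of a Fano variety can be tested on divisorial valuations. Dervan--Legendre extended the relevant numerical invariant to arbitrary polarisations \cite{DL23}, and Boucksom--Jonsson extended it further to \emph{divisorial measures}, which are convex combinations of divisorial valuations \cite{BJ23}. The resulting notion of \emph{divisorial stability} is open in the polarisation and implies uniform K-stability; for complex manifolds, the converse is the subject of recent work of Trusiani \cite{Tru26}.

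Our purpose is to give a simple proof that divisorial stability is compatible with finite quotients. Let a finite group $G$ act on a normal projective variety $Y$, with quotient $\pi\colon Y\to X=Y/G$. Let $L_X$ be an ample $\Q$-line bundle on $X$ and put $L_Y=\pi^*L_X$. Finally, let $\Delta_X$ and $\Delta_Y$ be $\Q$-divisors such that $K_X+\Delta_X$ is $\Q$-Cartier and
\begin{equation}\label{crepant}
K_Y+\Delta_Y=\pi^*(K_X+\Delta_X).
\end{equation}
As usual, this is an equality of divisors, with $K_Y$ defined by the pullback of the rational form defining $K_X$. The following is the main result of Dervan--Papazachariou \cite[Theorem 1.1]{DP23}, who take $\Delta_X$ and $\Delta_Y$ to be effective.

\begin{theorem}\label{main}
$((Y,\Delta_Y);L_Y)$ is $G$-equivariantly divisorially stable exactly when $((X,\Delta_X);L_X)$ is divisorially stable. The same is true of semistability.
\end{theorem}

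Since we do not need effectivity, we may pass to Galois closures, and so one implication holds for every finite cover.

\begin{corollary}\label{nongalois}
Let $\pi\colon Y\to X$ be any finite surjective morphism of normal projective varieties satisfying \eqref{crepant}. If $((Y,\Delta_Y);\pi^*L_X)$ is divisorially stable, or semistable, then so is $((X,\Delta_X);L_X)$.
\end{corollary}

As in \cite{DP23}, we show that the invariants of a $G$-invariant divisorial measure $\mu$ agree with those of its pushforward. For the entropy this is the Riemann--Hurwitz formula, and the substance of the theorem is the equality of norms
\begin{equation}\label{key}
\|\mu\|_{\pi^*L}=\|\pi_*\mu\|_L
\end{equation}
for all ample $L$ on $X$. Each side is a supremum over metrics, and the difficulty is that there are more metrics on $Y$ than on $X$.

Dervan--Papazachariou overcome this in three steps. They solve the Monge--Amp\`ere equation for $\mu$ among metrics of finite energy, and deduce from uniqueness that the solution is $G$-invariant. They then approximate the solution by $G$-invariant test configurations, built as blowups of flag ideals. Lastly, they take quotients of these test configurations \cite[Propositions 3.11, 3.5 and 3.6]{DP23}. The first step rests on a deep theorem. It is proved for smooth varieties in \cite[Theorem A]{BJ22}, while for singular varieties solvability for all measures of finite norm is equivalent to the envelope property, for which see the recent preprint \cite{FHX26}.

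We never look for a metric achieving the supremum. Instead we replace \emph{each} Fubini--Study metric on $Y$ by one on $X$ which does at least as well. If the first is defined by sections $s_1,\dots,s_r$, then the second is defined by the coefficients of
\[
\prod_{g\in G}\big((g^*s_1)T_1+\dots+(g^*s_r)T_r\big).
\]
By Gauss's lemma its pullback is the average of the original metric over $G$, and \eqref{key} follows because the energy is concave. This replaces all three steps above. We also have no need for equivariant birational models, or for an inverse to the pushforward of measures. From non-Archimedean geometry we quote only the two facts which make the energy and the beta invariant well defined (Proposition \ref{dictionary} and Theorem \ref{differentiable}); concavity is proved below in a few lines.

For Fano varieties, Theorem \ref{main} goes back to Dervan \cite{Der16}, Fujita \cite{Fuj19b} and Liu--Zhu \cite{LZ22}, and the last of these papers also treats covers which are not Galois. The tools we use are individually well known. Concavity of the energy is found in \cite{BJ22}, and its proof is that of Zariski's lemma on fibres, as used in \cite{LX14,BHJ17}. Averages of metrics occur in the approximation step of \cite{DP23}, and Lemmas \ref{valuations} and \ref{pullback} are standard computations which are also made there. The polynomial above is an instance of Kronecker's method of indeterminates, and it computes the norm of a metric under a finite map; for such norms in non-Archimedean geometry, see \cite{BE21,Wu26}. Our contribution is the observation that these tools are enough to prove \eqref{key}.

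On the analytic side, canonical metrics on Galois covers were constructed by Arezzo--Ghigi--Pirola \cite{AGP06} and Arezzo--Della Vedova--Shi \cite{ADS23}. Our passage from $Y$ to $X$ is an algebraic version of the direct image of a K\"ahler current, which is used in \cite{AGP06}.

\section{Divisorial stability of polarised pairs}

The ground field $k$ is algebraically closed and has characteristic zero. In this section $X$ is a normal projective variety of dimension $n\geq 1$, $L$ is an ample $\Q$-line bundle, and $\Delta$ is a $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier. The definitions are those of Boucksom--Jonsson \cite{BJ22,BJ23}.

\subsection{Divisorial valuations}

A valuation on $k(X)$ is \emph{divisorial} if it equals $c\ord_F$, where $c\geq0$ and $F$ is a prime divisor on a normal projective birational model $X'\to X$. We write $X\dv$ for the set of these. The constant $c$ is real in \cite{DP23} and rational in \cite{BJ23}; our arguments apply to either convention. If $K_{X'}+\Delta_{X'}$ is the pullback of $K_X+\Delta$, the \emph{log discrepancy} is
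\[
A_{(X,\Delta)}(c\ord_F)=c\,(1-\coeff_F\Delta_{X'}).
\]
For a section $s$ of a line bundle and $v\in X\dv$, we define $v(s)\in[0,\infty]$ by trivialising the bundle at the centre of $v$.

\subsection{Fubini--Study metrics and test configurations}

The metrics we use are continuous functions on the Berkovich analytification of $X$. They are determined by their values on the dense subset $X\dv$, so we regard them as functions on this set.

\begin{definition}
A \emph{Fubini--Study metric} on $L$ is a function $\phi\colon X\dv\to\R$ of the form
\begin{equation}\label{FS}
\phi(v)=\frac1m\max_{1\leq i\leq r}\{\lambda_i-v(s_i)\},
\end{equation}
where $m>0$ is such that $mL$ is a line bundle, $s_1,\dots,s_r\in H^0(X,mL)$ have no common zero, and $\lambda_i\in\Q$. The set of these is written $\cH(L)$.
\end{definition}

Replacing $(m,s_i,\lambda_i)$ by $(lm,s_i^l,l\lambda_i)$ does not change $\phi$, so $m$ can be taken as divisible as we wish.

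By a \emph{test configuration} we mean a normal projective variety $\X$ with a $\mathbb G_m$-equivariant morphism to $X\times\pr^1$ which is an isomorphism over $\pr^1\setminus\{0\}$, together with a $\Q$-Cartier divisor $D$ supported on the central fibre $\X_0$. Thus our test configurations are compactified and dominate the trivial one. We call $(\X,D)$ \emph{semiample} if $L+D$ is semiample over $\pr^1$, where $L$ is pulled back to $\X$.

Let $t$ be the coordinate on $\pr^1$. Each $v\in X\dv$ has a \emph{Gauss extension} $\sigma(v)$ to $k(\X)=k(X)(t)$, given by $\sigma(v)(\sum_jf_jt^j)=\min_j\{v(f_j)+j\}$. Evaluating $\sigma(v)$ on a local equation for $D$ at its centre defines a function
\[
\phi_D(v)=\sigma(v)(D).
\]
This is linear in $D$, and is unchanged when $D$ is pulled back to a test configuration dominating $\X$. Any two test configurations are dominated by a third. The following is the usual dictionary between the two points of view.

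\begin{proposition}[{\cite[Sections 2 and 3]{BJ22}}]\label{dictionary}
The Fubini--Study metrics on $L$ are exactly the functions $\phi_D$ with $(\X,D)$ semiample, and the intersection number $(L+D)^{n+1}$ depends only on $\phi_D$.
\end{proposition}

Concretely, when the $\lambda_i$ in \eqref{FS} are integers, one can take $\X$ to be the normalised graph of the rational map $[t^{-\lambda_1}s_1:\dots:t^{-\lambda_r}s_r]$, with $m(L+D)$ the pullback of $\scO(1)$.

\begin{definition}
The \emph{Monge--Amp\`ere energy} of $\phi=\phi_D\in\cH(L)$ is
\begin{equation}\label{energy}
E(\phi)=\frac{(L+D)^{n+1}}{(n+1)L^n}.
\end{equation}
\end{definition}

\begin{lemma}\label{concave}
The set $\cH(L)$ is closed under rational convex combinations, and $E$ is concave with respect to them.
\end{lemma}

\begin{proof}
By induction it is enough to treat two metrics, which we write as $\phi_{D_0}$ and $\phi_{D_0+D}$ for semiample test configurations with the same total space $\X$. For rational $\tau\in[0,1]$ the class $\cL_\tau=L+D_0+\tau D$ is relatively semiample, which gives the first claim. Since
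\[
\frac{d^2}{d\tau^2}\cL_\tau^{n+1}=n(n+1)\,D^2\cdot\cL_\tau^{n-1},
\]
it remains to show that $D^2\cdot\cL_\tau^{n-1}\leq0$ for $\tau\in[0,1]$.

We compute on any projective resolution of $\X$. Write its central fibre as $\sum_iZ_i$, where the $Z_i$ are positive multiples of distinct prime divisors, and write the pullback of $D$ as $\sum_ix_iZ_i$. Put $q_{ij}=Z_i\cdot Z_j\cdot\cL_\tau^{n-1}$. Then $q_{ij}\geq0$ for $i\neq j$, since $\cL_\tau$ is nef on the central fibre. Also $\sum_jq_{ij}=0$, since the central fibre is linearly equivalent to a fibre disjoint from $Z_i$. Hence
\[
D^2\cdot\cL_\tau^{n-1}=\sum_{i,j}x_ix_jq_{ij}=-\sum_{i<j}(x_i-x_j)^2q_{ij}\leq0.\qedhere
\]
\end{proof}

\subsection{Divisorial measures and stability}

A \emph{divisorial measure} on $X$ is a finite convex combination $\mu=\sum_ja_j\delta_{v_j}$ of Dirac masses at points of $X\dv$. Integrals against $\mu$ are therefore finite sums.

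\begin{definition}
For $\phi\in\cH(L)$ put
\[
\Lambda_\mu(\phi)=E(\phi)-\int\phi\,d\mu.
\]
The \emph{norm} and the \emph{entropy} of $\mu$ are
\[
\|\mu\|_L=\sup_{\phi\in\cH(L)}\Lambda_\mu(\phi),\qquad \Ent_{(X,\Delta)}(\mu)=\int A_{(X,\Delta)}\,d\mu.
\]
\end{definition}

\begin{remark}
In \cite{DP23} the supremum is taken over the larger space $\mathcal E^1$ of finite energy metrics, which includes the metrics of nef test configurations. As is noted there and in the introduction to \cite{BJ22}, its value is the same. Indeed, any $\phi\in\mathcal E^1$ is the pointwise limit of a decreasing net $\phi_j\in\cH(L)$, and then $E(\phi_j)\geq E(\phi)$ while $\int\phi_j\,d\mu\to\int\phi\,d\mu$.
\end{remark}

The next result serves only to give meaning to the definition which follows it.

\begin{theorem}[{\cite[Theorems A and 2.15]{BJ23}}]\label{differentiable}
For a divisorial measure $\mu$, the norm $\|\mu\|_L$ is finite, depends only on the numerical class of $L$, and extends to a $C^1$ function on the real ample cone.
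\end{theorem}

\begin{definition}
The \emph{beta invariant} of $\mu$ is
\[
\beta_{((X,\Delta);L)}(\mu)=\Ent_{(X,\Delta)}(\mu)+\frac{d}{d\tau}\bigg|_{\tau=0}\|\mu\|_{L+\tau(K_X+\Delta)}.
\]
The polarised pair $((X,\Delta);L)$ is called
\begin{enumerate}[(i)]
\item \emph{divisorially semistable} if $\beta(\mu)\geq0$ for every divisorial measure $\mu$;
\item \emph{divisorially stable} if, for some $\epsilon>0$, every divisorial measure $\mu$ satisfies $\beta(\mu)\geq\epsilon\|\mu\|_L$.
\end{enumerate}
\end{definition}

The word ``log'' is sometimes added to signal the presence of $\Delta$.

\subsection{Equivariant stability}

A finite group $G$ of automorphisms of $((X,\Delta);L)$ acts on $X\dv$ by $g(v)(f)=v(g^*f)$, and $\mu$ is \emph{$G$-invariant} if $g_*\mu=\mu$ for every $g\in G$. Following \cite{DP23}, \emph{$G$-equivariant divisorial semistability} and \emph{stability} are defined by imposing (i) and (ii) only on $G$-invariant divisorial measures. The norm is still the supremum over all of $\cH(L)$.

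\section{Divisorial stability and finite covers}

We return to the quotient $\pi\colon Y\to X=Y/G$ of the introduction, and assume \eqref{crepant}. We compare valuations, then metrics, then measures.

\subsection{Valuations under finite covers}

For a valuation $w$ on $k(Y)$, let $\pi(w)$ be its restriction to $k(X)$. Note that $\pi(g(w))=\pi(w)$ for $g\in G$. The following is standard; compare \cite[Proposition 5.20]{KM98}.

\begin{lemma}\label{valuations}
Restriction defines a surjection $\pi\colon Y\dv\to X\dv$, and
\[
A_{(Y,\Delta_Y)}(w)=A_{(X,\Delta_X)}(\pi(w))\quad\text{for all }w\in Y\dv.
\]
\end{lemma}

\begin{proof}
We may ignore the trivial valuation. By Zariski's criterion \cite[Lemma 2.45]{KM98}, a nontrivial valuation is divisorial if and only if it is discrete and its residue field has transcendence degree $n-1$ over $k$. Both properties pass from $w$ to $\pi(w)$, as $k(Y)/k(X)$ is finite. Thus $\pi(Y\dv)\subset X\dv$.

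Now let $F$ be a prime divisor on a normal model $X'\to X$, and let $\pi'\colon Y'\to X'$ be the normalisation of $X'$ in $k(Y)$, so that $Y'$ is a birational model of $Y$. The extensions of $\ord_F$ to $k(Y)$ are the valuations $e^{-1}\ord_{F'}$, where $F'\subset Y'$ is a prime divisor lying over $F$ and $e$ is its ramification index. This proves surjectivity.

By \eqref{crepant} we have $K_{Y'}+\Delta_{Y'}=\pi'^*(K_{X'}+\Delta_{X'})$, and by Riemann--Hurwitz $K_{Y'}-\pi'^*K_{X'}$ has coefficient $e-1$ along $F'$. Therefore
\[
1-\coeff_{F'}\Delta_{Y'}=e\,(1-\coeff_F\Delta_{X'}).
\]
This is the required identity for $w=e^{-1}\ord_{F'}$. By the first paragraph, every $w\in Y\dv$ is a multiple of such a valuation.
\end{proof}

\subsection{Pullbacks and averages of metrics}

Let $L$ be any ample $\Q$-line bundle on $X$. Then $\pi^*L$ is ample, and it carries a natural action of $G$ because $\pi\circ g=\pi$. Metrics are pulled back as functions, so that $\pi^*\psi=\psi\circ\pi$ and $g^*\phi=\phi\circ g$. Since $w(\pi^*s)=\pi(w)(s)$ and $w(g^*s)=g(w)(s)$, this amounts to pulling back the sections in \eqref{FS}. In particular, pullbacks of Fubini--Study metrics are Fubini--Study.

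\begin{lemma}\label{pullback}
For $\psi\in\cH(L)$, $\phi\in\cH(\pi^*L)$ and $g\in G$, we have $E(\pi^*\psi)=E(\psi)$ and $E(g^*\phi)=E(\phi)$.
\end{lemma}

\begin{proof}
Write $\psi=\phi_D$ with $(\X,D)$ semiample. Let $\Y$ be the normalisation of the closure of $Y\times(\pr^1\setminus\{0\})$ in $\X\times_XY$. The projection $p\colon\Y\to\X$ is finite of degree $\deg\pi$, and $(\Y,p^*D)$ is a semiample test configuration for $(Y,\pi^*L)$. Its metric is $\pi^*\psi$, since $\sigma(w)$ restricts to $\sigma(\pi(w))$. By the projection formula, pulling back multiplies both the numerator and the denominator of \eqref{energy} by $\deg\pi$. The same argument applies with $g\colon Y\to Y$ in place of $\pi$.
\end{proof}

We come to the main construction.

\begin{proposition}\label{average}
For every $\phi\in\cH(\pi^*L)$ there is a $\psi\in\cH(L)$ with
\[
\pi^*\psi=\frac1{|G|}\sum_{g\in G}g^*\phi.
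\]
\end{proposition}

\begin{proof}
Put $d=|G|$. Write $\phi$ as in \eqref{FS}, with $mL$ a line bundle on $X$, sections $s_1,\dots,s_r\in H^0(Y,m\pi^*L)$ and constants $\lambda=(\lambda_1,\dots,\lambda_r)$. Introduce variables $T_1,\dots,T_r$ and the linear forms $\ell_g=\sum_i(g^*s_i)T_i$. The group permutes the $\ell_g$, so the coefficients of their product are $G$-invariant sections of $dm\pi^*L$. As $(\pi_*\scO_Y)^G=\scO_X$, such sections come from $X$, and so
\begin{equation}\label{product}
\prod_{g\in G}\ell_g=\sum_{|\alpha|=d}(\pi^*u_\alpha)T^\alpha\qquad\text{with }u_\alpha\in H^0(X,dmL).
\end{equation}
At any point of $Y$ each $\ell_g$ is a nonzero polynomial, hence so is their product. The $u_\alpha$ thus have no common zero, and
\[
\psi(v)=\frac1{dm}\max_\alpha\{\langle\alpha,\lambda\rangle-v(u_\alpha)\}
\]
defines an element of $\cH(L)$.

Fix $w\in Y\dv$ and trivialise $m\pi^*L$ at its centre, so that \eqref{product} becomes an identity in $k(Y)[T_1,\dots,T_r]$. Gauss's lemma states that
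\[
\widetilde w\Big(\sum_\alpha f_\alpha T^\alpha\Big)=\min_\alpha\{w(f_\alpha)-\langle\alpha,\lambda\rangle\}
\]
is a valuation on this ring. (If $\alpha$ and $\alpha'$ are the lexicographically first exponents achieving the minimum for two polynomials, then the coefficient of $T^{\alpha+\alpha'}$ in their product has a unique summand of least value.) We have $\widetilde w(\ell_g)=-m\,\phi(g(w))$, so applying $\widetilde w$ to \eqref{product} gives
\[
-m\sum_{g\in G}\phi(g(w))=-dm\,\psi(\pi(w)).\qedhere
\]
\end{proof}

\subsection{Pushforwards of measures}

By Lemma \ref{valuations}, a divisorial measure $\mu=\sum_ja_j\delta_{w_j}$ on $Y$ pushes forward to a divisorial measure $\pi_*\mu=\sum_ja_j\delta_{\pi(w_j)}$ on $X$.

\begin{proposition}\label{norms}
If $\mu$ is $G$-invariant, then $\|\mu\|_{\pi^*L}=\|\pi_*\mu\|_L$ for every ample $\Q$-line bundle $L$ on $X$.
\end{proposition}

\begin{proof}
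For $\psi\in\cH(L)$ and $\phi\in\cH(\pi^*L)$, Lemma \ref{pullback} and the invariance of $\mu$ give
\[
\Lambda_\mu(\pi^*\psi)=\Lambda_{\pi_*\mu}(\psi),\qquad\Lambda_\mu(g^*\phi)=\Lambda_\mu(\phi).
\]
The first identity shows that $\|\pi_*\mu\|_L\leq\|\mu\|_{\pi^*L}$. Conversely, given $\phi$, choose $\psi$ as in Proposition \ref{average}. Since $\Lambda_\mu$ is concave by Lemma \ref{concave},
\[
\Lambda_\mu(\phi)=\frac1{|G|}\sum_{g\in G}\Lambda_\mu(g^*\phi)\leq\Lambda_\mu(\pi^*\psi)=\Lambda_{\pi_*\mu}(\psi)\leq\|\pi_*\mu\|_L.
\]
Taking the supremum over $\phi$ gives the opposite inequality.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be a $G$-invariant divisorial measure on $Y$. Lemma \ref{valuations} gives
\[
\Ent_{(Y,\Delta_Y)}(\mu)=\Ent_{(X,\Delta_X)}(\pi_*\mu).
\]
For all rational $\tau$ close to zero $L_X+\tau(K_X+\Delta_X)$ is ample, so Proposition \ref{norms} and \eqref{crepant} give
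\[
\|\mu\|_{L_Y+\tau(K_Y+\Delta_Y)}=\|\pi_*\mu\|_{L_X+\tau(K_X+\Delta_X)}.
\]
The two sides thus have the same value and the same derivative at $\tau=0$. Hence
\[
\|\mu\|_{L_Y}=\|\pi_*\mu\|_{L_X},\qquad\beta_{((Y,\Delta_Y);L_Y)}(\mu)=\beta_{((X,\Delta_X);L_X)}(\pi_*\mu).
\]

Moreover, every divisorial measure $\sum_ja_j\delta_{v_j}$ on $X$ is the pushforward of a $G$-invariant one: by Lemma \ref{valuations} we may choose $w_j\in Y\dv$ with $\pi(w_j)=v_j$, and take
\[
\mu=\frac1{|G|}\sum_{g\in G}\sum_ja_j\delta_{g(w_j)}.
\]
It follows that, for each $\epsilon\geq0$, the inequality $\beta\geq\epsilon\|\cdot\|$ holds for all $G$-invariant divisorial measures on $Y$ if and only if it holds for all divisorial measures on $X$. The case $\epsilon>0$ concerns stability, and the case $\epsilon=0$ semistability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nongalois}]
Let $Z$ be the normalisation of $X$ in a Galois closure of $k(Y)/k(X)$. Then $X=Z/G$ and $Y=Z/H$ for finite groups $H\subset G$. Define $L_Z$ and $K_Z+\Delta_Z$ by pulling back $L_X$ and $K_X+\Delta_X$; the divisor $\Delta_Z$ need not be effective. By Theorem \ref{main} for $Z\to Y$, the pair $((Z,\Delta_Z);L_Z)$ is $H$-equivariantly divisorially (semi)stable. It is then also $G$-equivariantly divisorially (semi)stable, as $G$-invariant measures are $H$-invariant. We conclude by Theorem \ref{main} for $Z\to X$.
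\end{proof}

\end{document}
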